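\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RD}{\mathbf{RD}}
\newcommand{\QRD}{\mathbf{QRD}}
\newcommand{\CRD}{\mathbf{CRD}}
\newcommand{\QCRD}{\mathbf{QCRD}}
\newcommand{\SRD}{\mathbf{SRD}}
\newcommand{\Tq}{\mathrm{T_q}}
\newcommand{\Tc}{\mathrm{T_c}}
\newcommand{\Tb}{\mathrm{T_b}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\rid}{\mathsf{d}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\cv}{^{\bot}}
\newcommand{\op}{^{\mathrm{op}}}
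\newcommand{\co}{^{\mathrm{co}}}
\newcommand{\Img}{\operatorname{Img}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rel}{\mathsf{Rel}}

\begin{document}

\title{The Quotient-comprehension Bicompletion of a Relational Doctrine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dagnino and Pasquali proved that quotients and comprehensions in relational doctrines are dual, and gave sufficient conditions for composing the corresponding completions.
We construct explicitly the free completion of an arbitrary relational doctrine under both operations.
It determines a self-dual 2-monad whose pseudoalgebras are exactly the doctrines with quotients and comprehensions, and it is characterized by a form of Whitman's condition.
We also show that both operations can be added freely while preserving any set of existing quotients and comprehensions, again with no hypothesis on the relations.
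Finally, for every finite composite of the two original completions, we give a necessary and sufficient condition for the result to have both operations.
A doctrine with four relations fails all these conditions, and for set-theoretic relations no finite composite is the free completion.
\end{abstract}

\noindent\textbf{Keywords:} calculus of relations, comprehensions, quotients, duality, bicompletion

\section{Introduction}
\label{sect:intro}

Doctrines give an algebraic setting in which a logical operation can be specified by a universal property and then added freely to a theory that lacks it.
Comprehension was formulated in this way by Lawvere \cite{Lawvere}, and quotients by Maietti and Rosolini \cite{MR1,MR2}, who also constructed completions for both.
For elementary doctrines, Trotta \cite{Trotta} proved that these completions are 2-monadic and are related by a distributive law.

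Relational doctrines \cite{DPquot} keep only identities, composition and converse of relations, and so cover quantitative examples as well.
Dagnino and Pasquali \cite{DP} showed that in this setting quotients and comprehensions are exchanged by an involution $R\mapsto R\op$, and so are the 2-monads $\Tq$ and $\Tc$ that add them.
Adding the two operations together is harder, since each completion creates new instances of the other problem.
They prove that $\Tq$ preserves the existence of comprehensions for modular doctrines, and that $\Tc$ preserves the existence of quotients for distributive ones \cite[Theorems 6.5 and 6.9]{DP}.
Together with their duals, these are, as far as we know, the only results on the joint completion of relational doctrines.

In this paper we remove these hypotheses.
We associate with every relational doctrine $R$ a doctrine $R^b$ which is free among those with both quotients and comprehensions (Theorem~\ref{thm:universal}).
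Its objects are finite chains of symmetric idempotent relations, and its arrows are the arrows of $R$ along which two chains can be aligned.
The resulting 2-monad is fixed by the duality, and its pseudoalgebras are all the doctrines with both operations (Theorem~\ref{thm:monad}).
We then prove that a doctrine can be freely completed under both operations while any chosen set of its quotients and comprehensions is retained (Theorem~\ref{thm:relative}).
In particular, quotients can always be added to a doctrine with comprehensions so that the old comprehensions are preserved and the new predicates acquire theirs.

We also determine what the two original completions can achieve.
The sufficient conditions of \cite{DP} are replaced by a necessary and sufficient one, for composites of any length (Theorem~\ref{thm:criterion} and Corollary~\ref{cor:words}).
It shows that a new construction is unavoidable: for a certain doctrine with four relations, no finite composite has both operations.
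Moreover, a composite that has both operations is free only in degenerate cases (Theorem~\ref{thm:collapse}).
These results lead to two corrections to \cite[Section 6]{DP}, given in Remarks~\ref{rem:metric} and~\ref{rem:top}.

Several ideas come from elsewhere.
Splitting symmetric idempotents is standard for allegories and dagger categories \cite{FS,Selinger}.
Our description of arrows, and our characterization of free doctrines, follow the pattern of Whitman's theorem on free lattices \cite{Whitman} and of its categorical versions due to Joyal \cite{Joyal} and to Cockett and Seely \cite{CS}.
The relative completion adapts the construction of cocompletions preserving given colimits \cite{Kelly}.

Section~\ref{sect:overview} presents chains at the propositional level, and Section~\ref{sect:prelim} fixes the notions we need on relational doctrines.
Section~\ref{sect:bicompletion} constructs and characterizes the bicompletion.
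Section~\ref{sect:relative} treats its relative version, and Section~\ref{sect:interaction} the composites of the two original completions.
Section~\ref{sect:conclu} contains some final comments.

\section{Iterating quotients and comprehensions: a propositional overview}
\label{sect:overview}

Consider an ordered involutive monoid, that is, an ordered monoid with unit $\rid$ and a monotone involution satisfying $(\alpha\beta)\cv=\beta\cv\alpha\cv$.
We think of its elements as relations on a fixed object.
A \emph{projection} is an element $e$ with $e=e\cv=ee$.
For projections $e,e'$ we write $e'\sqsubseteq e$ when $e'=ee'e$ or, equivalently, $ee'=e'=e'e$.
This is a partial order, in general unrelated to $\le$.

An \emph{$e$-equivalence} is a projection $\rho\sqsubseteq e$ with $e\le\rho$.
An \emph{$e$-predicate} is a projection $\phi\sqsubseteq e$ with $\phi\le e$.
For $e=\rid$ these are the \emph{equivalence relations} and the \emph{predicates} of \cite{DP}.
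Forming a quotient or a comprehension makes a projection $e$ the new identity, and the next operation is then applied to an $e$-equivalence or an $e$-predicate.
The following notion records this process.

\begin{definition}
Let $w=w_1\cdots w_n$ be a word in the letters $q$ and $c$, with $n\ge0$.
A \emph{chain of type $w$} is a sequence $e_0=\rid,e_1,\dots,e_n$ where $e_i$ is an $e_{i-1}$-equivalence if $w_i=q$, and an $e_{i-1}$-predicate if $w_i=c$.
The type is part of the data, and $n$ is the \emph{length} of the chain.
\end{definition}

Among binary relations on a set, the projections are the partial equivalence relations.
Each of them ends a chain of type $cq$: first restrict to its domain, then take the quotient.
In general there is no such bound.

\begin{example}\label{ex:fence}
Consider $\mathbb N$ with product $\max$, unit $0$, trivial involution, and the order $\preceq$ whose only strict comparisons are
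\[0\prec1\succ2\prec3\succ4\prec\cdots.\]
Multiplication by $k$ fixes the pair $\{i,i+1\}$ if $k\le i$ and collapses it otherwise, so it is monotone.
Every element is a projection, and $j\sqsubseteq i$ means that $j$ is numerically at least $i$.
Thus a chain can move from $i$ only to $i$ or $i+1$, and reaching $n$ takes $n$ alternating steps.
We write $M$ for the submonoid $\{0,1,2,3\}$.
\end{example}

\section{Preliminaries on relational doctrines}
\label{sect:prelim}

We use the presentation of relational doctrines in terms of graphs.
It is equivalent to the original one by the formula $R_{f,g}(\alpha)=\Gamma_f\alpha\Gamma_g\cv$ for reindexing \cite[Section 2]{DPquot}.
Relational composition is written by juxtaposition, in diagrammatic order, and $\circ$ is reserved for arrows.

A \emph{relational doctrine} $R$ consists of a base category $\CC$, posets $R(X,Y)$ indexed by pairs of objects, and the following structure.
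There are an associative monotone composition $R(X,Y)\times R(Y,Z)\to R(X,Z)$ with identities $\rid_X$, and a monotone involutive converse $R(X,Y)\to R(Y,X)$ which reverses composition.
Each arrow $f:X\to Y$ has a \emph{graph} $\Gamma_f\in R(X,Y)$, with $\Gamma_{\id}=\rid$ and $\Gamma_{g\circ f}=\Gamma_f\Gamma_g$.
Graphs are total and functional:
\[\rid_X\le\ker_f:=\Gamma_f\Gamma_f\cv,\qquad \Img_f:=\Gamma_f\cv\Gamma_f\le\rid_Y.\]
It follows that
\begin{equation}\label{eq:mates}
\alpha\le\Gamma_f\beta\Gamma_g\cv\iff\alpha\Gamma_g\le\Gamma_f\beta\iff\Gamma_f\cv\alpha\Gamma_g\le\beta.
\end{equation}
Each $R(X,X)$ is an ordered involutive monoid, and each such monoid is a relational doctrine over the terminal category.
We write $\Rel$ for the doctrine of relations between sets.

A 1-arrow $F:R\to S$ of the 2-category $\RD$ is a functor between the bases together with monotone maps on relations, also written $F$, preserving identities, composition, converse and graphs.
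It is \emph{fully faithful} if the functor is so and the maps on relations are isomorphisms.
If it is also essentially surjective, it is an equivalence.
A 2-arrow $\theta:G\Rightarrow H$ is a natural transformation such that every relation $\alpha\in R(X,Y)$ is \emph{compatible} with it, meaning that $G(\alpha)\Gamma_{\theta_Y}\le\Gamma_{\theta_X}H(\alpha)$.

A \emph{quotient arrow} for an equivalence relation $\rho$ on $X$ is an arrow $p:X\to W$ with $\ker_p=\rho$ and $\Img_p=\rid_W$, through which every $f$ with $\rho\le\ker_f$ factors uniquely.
A \emph{comprehension arrow} for a predicate $\phi$ on $X$ is an arrow $k:W\to X$ with $\Img_k=\phi$ and $\ker_k=\rid_W$, through which every $f$ with $\Img_f\le\phi$ factors uniquely.
In the terminology of \cite{DP}, our quotients are thus always effective and surjective, and our comprehensions are full, injective and strong.
Quotient arrows are epic and comprehension arrows are monic.
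If $p$ and $h\circ p$ are quotient arrows, then so is $h$.

We write $\QRD$, $\CRD$ and $\QCRD$ for the 2-categories of doctrines having all quotients, all comprehensions, or both, with the 1-arrows preserving them and all 2-arrows.
The \emph{opposite} $R\op$ has base $\CC\op$, fibres $R\op(X,Y)=R(Y,X)\op$, reversed composition, and the same graphs as $R$.
This defines an involution $\Omega:\RD\co\to\RD$ which exchanges equivalence relations with predicates, and quotient arrows with comprehension arrows \cite[Propositions 5.1--5.6]{DP}.
The word ``dually'' refers to $\Omega$.

The next lemma will be used to extend 2-arrows.

\begin{lemma}\label{lem:compatible}
Let $G,H:R\to S$ be 1-arrows, and let arrows $\theta_X:GX\to HX$ be given for some objects $X$.
\begin{enumerate}
\item Compatible relations are closed under composition. If $\theta$ is natural at $f$, then $\Gamma_f$ and $\Gamma_f\cv$ are compatible.
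\item If $p:X\to W$ has compatible kernel and $Gp$ is a quotient arrow, there is a unique $\theta_W$ making $\theta$ natural at $p$. Dually, if $k:W\to X$ has compatible image and $Hk$ is a comprehension arrow, there is a unique $\theta_W$ making $\theta$ natural at $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Closure under composition is immediate.
Naturality at $f:X\to Y$ gives $\Gamma_{Gf}\Gamma_{\theta_Y}=\Gamma_{\theta_X}\Gamma_{Hf}$, and hence
\[\Gamma_{Gf}\cv\Gamma_{\theta_X}\le\Gamma_{Gf}\cv\Gamma_{\theta_X}\Gamma_{Hf}\Gamma_{Hf}\cv=\Gamma_{Gf}\cv\Gamma_{Gf}\Gamma_{\theta_Y}\Gamma_{Hf}\cv\le\Gamma_{\theta_Y}\Gamma_{Hf}\cv.\]
For the second item, compatibility and \eqref{eq:mates} give $\ker_{Gp}\le\ker_{Hp\circ\theta_X}$.
\end{proof}

\section{The bicompletion}
\label{sect:bicompletion}

Throughout this section $R$ is an arbitrary relational doctrine with base $\CC$.

\subsection{Projections and arrows}

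Given $f:X\to Y$ and projections $e$ on $X$ and $e'$ on $Y$, we write $e\le_f e'$ when $e\le\Gamma_fe'\Gamma_f\cv$.
By \eqref{eq:mates}, this is equivalent to $e\Gamma_f\le\Gamma_fe'$ and to $\Gamma_f\cv e\Gamma_f\le e'$.
Note that $\le_{\id}$ is $\le$, and that $e\le_fe'\le_ge''$ implies $e\le_{g\circ f}e''$.

\begin{lemma}\label{lem:key}
Let $f:X\to Y$ be an arrow, and let $z\sqsubseteq e$ and $z'\sqsubseteq e'$ be projections on $X$ and $Y$, respectively.
\begin{enumerate}
\item If $e\le_fe'$ and $\gamma=e\Gamma_fe'$, then $z\le_fz'$ if and only if $z\le\gamma z'\gamma\cv$.
\item If $e\le_fz'$ and $z\le_fe'$, then $z\le_fz'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\gamma z'\gamma\cv=e\Gamma_fz'\Gamma_f\cv e$.
If $z\le_fz'$, multiplying on both sides by $e$ gives $z\le\gamma z'\gamma\cv$.
Conversely, $e\Gamma_f\le\Gamma_fe'$ gives $\gamma z'\gamma\cv\le\Gamma_fe'z'e'\Gamma_f\cv=\Gamma_fz'\Gamma_f\cv$.

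(2) Using $e\Gamma_f\le\Gamma_fz'$ and its converse, we get
\[\Gamma_f\cv z\Gamma_f=\Gamma_f\cv e\,z\,e\Gamma_f\le z'\Gamma_f\cv z\Gamma_fz'\le z'e'z'=z'.\qedhere\]
\end{proof}

We first define an auxiliary doctrine $R^p$.
Its objects are the pairs $(X,e)$ with $e$ a projection on $X$.
An arrow $(X,e)\to(Y,e')$ is an arrow $f:X\to Y$ with $e\le_fe'$.
A relation from $(X,e)$ to $(Y,e')$ is an $\alpha\in R(X,Y)$ with $\alpha=e\alpha e'$.
Order, composition and converse are those of $R$, the identity on $(X,e)$ is $e$, and the graph of $f$ is $\gamma_f=e\Gamma_fe'$.

\begin{proposition}\label{prop:proj}
$R^p$ is a relational doctrine.
Let $f:(X,e)\to(Y,e')$ be an arrow, $\rho$ an $e$-equivalence and $\phi$ an $e'$-predicate.
Then, in $R^p$,
\begin{equation}\label{eq:kerimg}
\rho\le\ker_f\iff\rho\le_fe',\qquad\Img_f\le\phi\iff e\le_f\phi.
\end{equation}
\end{proposition}
\begin{proof}
We have $e=eee\le\gamma_f\gamma_f\cv$ and $\gamma_f\cv\gamma_f=e'\Gamma_f\cv e\Gamma_fe'\le e'$.
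Given $g:(Y,e')\to(Z,e'')$, the inequalities $e\Gamma_f\le\Gamma_fe'$ and $e'\Gamma_g\le\Gamma_ge''$ yield
\[e\Gamma_f\Gamma_ge''\le e\Gamma_fe'\Gamma_ge''\le e\Gamma_f\Gamma_ge'',\]
so graphs respect composition.
The remaining axioms are inherited from $R$.
The equivalences \eqref{eq:kerimg} are Lemma~\ref{lem:key}(1) for $(z,z')=(\rho,e')$ and $(z,z')=(e,\phi)$, the latter combined with \eqref{eq:mates} in $R^p$.
\end{proof}

The intensional quotient completion $R^q=\Tq R$ and comprehension completion $R^c=\Tc R$ of \cite{DPquot,DP} are the restrictions of $R^p$ to the objects where $e$ is an equivalence relation or a predicate, respectively.
For a word $w$, let $R^w$ be the result of applying these completions in the order in which the letters are read; thus $R^{cq}=(R^c)^q$.
By Lemma~\ref{lem:key}(1) and induction, the objects of $R^w$ are the chains $(X;e_1,\dots,e_n)$ of type $w$ in the monoids $R(X,X)$.
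Its arrows are those $f$ with $e_i\le_fe'_i$ for every $i$.
Its relations and graphs are those of $R^p$ at the last entries.

\subsection{Chains and staircases}

To obtain the free doctrine we allow chains of all types, and we let the two indices $i$ advance independently.
Let $A=(X;e_1,\dots,e_n)$ be a chain.
We write $e_A=e_n$ and $A_i=(X;e_1,\dots,e_i)$.
If $n>0$, we put $A^-=A_{n-1}$ and say that $A$ \emph{ends in} the last letter of its type.

\begin{definition}
Let $A=(X;e_1,\dots,e_n)$ and $B=(Y;e'_1,\dots,e'_m)$ be chains.
A \emph{staircase} for $f:X\to Y$ is a path from $(0,0)$ to $(n,m)$, with steps $(1,0)$ and $(0,1)$, such that $e_i\le_fe'_j$ at each of its points $(i,j)$.
An \emph{arrow} $A\to B$ is an arrow $f:X\to Y$ admitting a staircase.
\end{definition}

The staircase is not part of the arrow.
If $f$ is an arrow $A^-\to B$, we denote this arrow by $f^l$.
Likewise $f^r$ denotes $f$ as an arrow $A\to B^-$.
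So, when $n+m>0$, $f$ is an arrow $A\to B$ exactly when $e_A\le_fe_B$ and at least one of $f^l$, $f^r$ exists.

\begin{lemma}\label{lem:stairs}
\begin{enumerate}
\item If $A$ and $B$ end in the same letter, $f$ is an arrow $A^-\to B^-$ and $e_A\le_fe_B$, then $f$ is an arrow $A\to B$.
\item Chains and their arrows form a category, with the composition of $\CC$.
\item If both $f^l$ and $f^r$ exist, then $f$ is an arrow $A^-\to B^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If the letter is $q$, then $e_{A^-}\le e_A\le_fe_B$ and we pass through $(n-1,m)$.
If it is $c$, then $e_A\le_fe_B\le e_{B^-}$ and we pass through $(n,m-1)$.

(2) Identities are arrows by (1).
For $f:A\to B$ and $g:B\to C$ we have $e_A\le_{g\circ f}e_C$, and we argue by induction on the sum of the three lengths.
If $f^l$ exists, then $g\circ f^l$ is an arrow $A^-\to C$, and we extend its staircase by one step.
The same works if $g^r$ exists.
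Otherwise, either all three lengths are zero, or both $f^r:A\to B^-$ and $g^l:B^-\to C$ exist, and then $g\circ f=g^l\circ f^r$.

(3) A staircase ending at $(n-1,m)$ contains a point $(i_0,m-1)$ with $i_0\le n-1$.
For $i_0<i\le n-1$, a staircase ending at $(n,m-1)$ contains a point $(i,j)$ with $j\le m-1$.
Thus $e_{i_0}\le_fe'_{m-1}$ and $e_i\le_fe'_j$, where $e_i\sqsubseteq e_{i_0}$ and $e'_{m-1}\sqsubseteq e'_j$.
Lemma~\ref{lem:key}(2) gives $e_i\le_fe'_{m-1}$.
Hence we can follow the first staircase up to $(i_0,m-1)$ and continue straight to $(n-1,m-1)$.
\end{proof}

The \emph{bicompletion} $R^b$ is the doctrine on the category of chains whose relations and graphs are those of $R^p$ at the objects $(X,e_A)$.
The chains $(X)$ of length zero give a fully faithful 1-arrow $\eta:R\to R^b$.
A chain $A$ of positive length has a \emph{structural arrow} $s_A$, given by $\id_X$.
It goes from $A^-$ to $A$ if $A$ ends in $q$, and from $A$ to $A^-$ if $A$ ends in $c$.

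\begin{proposition}\label{prop:both}
$R^b$ has quotients and comprehensions, given by the structural arrows.
\end{proposition}
\begin{proof}
The equivalence relations on a chain $C$ are the $e_C$-equivalences.
Let $A$ be the extension of $C$ by such a $\rho$, with letter $q$.
The graph of $s_A$ is $\rho$, so its kernel is $\rho$ and its image is the identity of $A$.
If $f:C\to B$ satisfies $\rho\le\ker_f$, then $\rho\le_fe_B$ by \eqref{eq:kerimg}, so $f$ is an arrow $A\to B$.
This factorization is unique because $s_A$ is given by $\id_X$.
Comprehensions are dual.
\end{proof}

A 1-arrow $F:R\to S$ acts on chains entry by entry and preserves staircases.
The resulting $F^b:R^b\to S^b$ preserves structural arrows, so it lies in $\QCRD$.

\subsection{The universal property}

The main step is to evaluate chains in a doctrine that already has both operations.

\begin{proposition}\label{prop:eval}
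If $S$ is in $\QCRD$, there is a 1-arrow $a:S^b\to S$ in $\QCRD$ with $a\circ\eta=\mathrm{Id}$.
\end{proposition}
\begin{proof}
\emph{Objects and relations.}
For each chain $A$ over $X$ we define an object $aA$ and a relation $u_A\in S(X,aA)$ with
\[u_Au_A\cv=e_A,\qquad u_A\cv u_A=\rid_{aA}.\]
In length zero, take $X$ and $\rid_X$.
Otherwise put $u=u_{A^-}$.
The map $\alpha\mapsto u\cv\alpha u$ is an isomorphism of ordered involutive monoids from $S^b(A^-,A^-)$ to $S(aA^-,aA^-)$, with inverse $\beta\mapsto u\beta u\cv$.
If $A$ ends in $q$, choose a quotient arrow $t_A:aA^-\to aA$ for $u\cv e_Au$ and set $u_A=u\Gamma_{t_A}$.
If $A$ ends in $c$, choose a comprehension arrow $t_A:aA\to aA^-$ for $u\cv e_Au$ and set $u_A=u\Gamma_{t_A}\cv$.
The two equations hold in both cases.
They imply that $a(\alpha)=u_A\cv\alpha u_B$ defines isomorphisms $S^b(A,B)\to S(aA,aB)$ preserving identities, composition and converse.

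\emph{Arrows.}
For $f:A\to B$ we define $a(f)$ by induction on the sum of the lengths, starting from $a(f)=f$ in length zero.
We require $\Gamma_{a(f)}=u_A\cv\Gamma_fu_B$, which says that $a$ preserves graphs.
We also require (L) whenever $f^l$ exists, and (R) whenever $f^r$ exists:
\[
\begin{array}{c|c|c}
&\text{last letter }q&\text{last letter }c\\ \hline
\text{(L), letter of }A& a(f)\circ t_A=a(f^l)& a(f)=a(f^l)\circ t_A\\
\text{(R), letter of }B& a(f)=t_B\circ a(f^r)& t_B\circ a(f)=a(f^r)
\end{array}
\]
Condition (L) has exactly one solution.
This is clear for $c$.
For $q$ it follows from the universal property of $t_A$, since $e_A\le_fe_B$ gives
\[u_{A^-}\cv e_Au_{A^-}\le u_{A^-}\cv\Gamma_fe_B\Gamma_f\cv u_{A^-}=\ker_{a(f^l)}.\]
The graph of the solution is $\Gamma_{t_A}\cv\Gamma_{a(f^l)}$ for $q$ and $\Gamma_{t_A}\Gamma_{a(f^l)}$ for $c$, and both equal $u_A\cv\Gamma_fu_B$.
Dually, (R) has exactly one solution, with the same graph.

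Suppose both conditions apply, with solutions $x$ and $y$ respectively.
By Lemma~\ref{lem:stairs}(3), $f$ is an arrow $f^0:A^-\to B^-$.
By induction, $a(f^l)$ satisfies (R) and $a(f^r)$ satisfies (L), both with respect to $h=a(f^0)$.
According to the last letters of $A$ and $B$, we obtain
\begin{align*}
(q,q):&\quad x\circ t_A=t_B\circ h=y\circ t_A,\\
(q,c):&\quad t_B\circ x\circ t_A=h=t_B\circ y\circ t_A,\\
(c,q):&\quad x=t_B\circ h\circ t_A=y,\\
(c,c):&\quad t_B\circ x=h\circ t_A=t_B\circ y.
\end{align*}
Cancelling quotient arrows on the right and comprehension arrows on the left gives $x=y$.

\emph{Functoriality.}
If $a(\id_{A^-})=\id$, then (L) and (R) give first $a(s_A)=t_A$ and then $a(\id_A)=\id$.
For $f:A\to B$ and $g:B\to C$ we follow the induction of Lemma~\ref{lem:stairs}(2).
If $f^l$ exists, then $a((g\circ f)^l)=a(g)\circ a(f^l)$.
So $a(g)\circ a(f)$ solves (L) for $g\circ f$, and therefore equals $a(g\circ f)$.
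The case where $g^r$ exists is dual.
In the remaining nontrivial case, (R) for $f$ and (L) for $g$ give $a(g)\circ a(f)=a(g^l)\circ a(f^r)$, whichever letter $B$ ends in.
By induction this is $a(g\circ f)$.

Finally, $a(s_A)=t_A$ shows that $a$ preserves quotients and comprehensions.
\end{proof}

\begin{theorem}\label{thm:universal}
For every relational doctrine $R$ and every $S$ in $\QCRD$, the functor
\[-\circ\eta:\QCRD(R^b,S)\longrightarrow\RD(R,S)\]
is fully faithful and surjective on objects.
Hence $R\mapsto R^b$ is left biadjoint to the inclusion of $\QCRD$ into $\RD$, and the unit is fully faithful.
\end{theorem}
\begin{proof}
A 1-arrow $F:R\to S$ is the restriction of $a\circ F^b$.
Let $G,H:R^b\to S$ be in $\QCRD$, and let $\theta:G\eta\Rightarrow H\eta$.

Every $\alpha\in R^b(A,B)$ can be written as $v_A\cv\,\eta(\alpha)\,v_B$, where $v_A$ is $e_A$ regarded as a relation from $(X)$ to $A$, and similarly for $v_B$.
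The relation $v_A=e_0e_1\cdots e_n$ is a composite of graphs of structural arrows and their converses.
By Lemma~\ref{lem:compatible}(1), if $\theta$ has been extended to the chains of length at most $n$, naturally at their structural arrows, then all relations between those chains are compatible.
Lemma~\ref{lem:compatible}(2) then extends $\theta$ uniquely to length $n+1$.

It remains to prove naturality at an arbitrary $f:A\to B$, which we do by induction on the sum of the lengths.
Suppose $f^l$ exists.
If $A$ ends in $c$, then $f=f^l\circ s_A$ and we are done.
If $A$ ends in $q$, then $f^l=f\circ s_A$, and naturality at $f$ follows by cancelling the epimorphism $Gs_A$.
The case where $f^r$ exists is dual.
\end{proof}

Recall that a doctrine is \emph{extensional} if parallel arrows with the same graph are equal.
The extensional collapse, which identifies such arrows, is a reflection both in $\QRD$ and in $\CRD$ \cite[Theorem 3.17 and Proposition 5.9]{DP}.
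Therefore the extensional collapse of $R^b$ is the free extensional doctrine with quotients and comprehensions on $R$.

\subsection{Monadicity and self-duality}

We now show that the two operations together are algebraic and, in the terminology of \cite{KL}, a property rather than a structure.

\begin{theorem}\label{thm:monad}
The assignment $R\mapsto R^b$ underlies a 2-monad $\Tb$ on $\RD$.
\begin{enumerate}
\item There is an isomorphism $(R\op)^b\cong(R^b)\op$, natural in $R$ and commuting with unit and multiplication.
\item The 2-category of pseudoalgebras and pseudomorphisms for $\Tb$ is biequivalent to $\QCRD$ via the forgetful 2-functor. A 1-arrow between pseudoalgebras carries at most one pseudomorphism structure.
\end{enumerate}
\end{theorem}
\begin{proof}
Given $\theta:F\Rightarrow G$ and a chain $A$ over $X$, compatibility gives $F(e_i)\le_{\theta_X}G(e_i)$ for all $i$.
By Lemma~\ref{lem:stairs}(1), $\theta_X$ is an arrow $F^bA\to G^bA$, and by \eqref{eq:mates} these arrows form a 2-arrow.
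So $\Tb$ is a 2-functor.

An object of $(R^b)^b$ is a chain $A$ followed by a chain starting from $e_A$.
Let $\mu$ concatenate them and act as the identity on arrows and relations.
By Lemma~\ref{lem:key}(1), the condition $\le_f$ has the same meaning in $R^b$ and in $R$, so staircases concatenate too.
The monad laws are those of concatenation.
Since $\mu$ preserves structural arrows, it lies in $\QCRD$.

(1) The doctrines $R$ and $R\op$ have the same projections, and $e\le_fe'$ holds in $R$ exactly when $e'\le_fe$ holds in $R\op$.
The isomorphism exchanges the letters $q$ and $c$ and transposes staircases.

(2) Let $a:S^b\to S$ be a pseudoalgebra, so that $a\circ\eta\cong\mathrm{Id}$ and $a\circ a^b\cong a\circ\mu$.
Let $A$ be a chain in $S$ ending in $q$, and put $\rho=e_A$.
We claim that $p=a(s_A)$ is a quotient arrow for $a(\rho)$.
It has the required kernel and image, as 1-arrows preserve both.

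In $(S^b)^b$, the arrow $s_A$ defines an arrow from the chain $(A^-;\rho)$ of type $q$ to the chain $(A)$ of length zero, and $\mu$ sends this arrow to an identity.
Its image under $a^b$ is the arrow $p':(aA^-;a(\rho))\to(aA)$ given by $p$.
Hence $a(p')$ is invertible.
Let $s:(aA^-)\to(aA^-;a(\rho))$ be the structural arrow, so that $\eta(p)=p'\circ s$.
If $f:aA^-\to Y$ satisfies $a(\rho)\le\ker_f$, then $\eta(f)=f'\circ s$ for some $f'$, and
\[a\eta(f)=a(f')\circ a(p')^{-1}\circ a\eta(p).\]
Since $a\circ\eta\cong\mathrm{Id}$, the arrow $f$ factors through $p$.
If $h\circ p=h'\circ p$, then $\eta(h)\circ p'=\eta(h')\circ p'$.
Applying $a$ and cancelling $a(p')$ gives $h=h'$.
This proves the claim.

The claim and its dual show that $a$ preserves quotients and comprehensions.
Taking $A$ of length one shows that $S$ has both, and that up to isomorphism they are all of the form $a(s_A)$.
A pseudomorphism $F$ satisfies $F\circ a\cong a'\circ F^b$, so it preserves them too.

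For the converse we use Theorem~\ref{thm:universal}: a 2-arrow in $\QCRD$ whose source doctrine is a bicompletion can be uniquely prescribed by its restriction along $\eta$.
Let $S$ be in $\QCRD$ and let $a$ be as in Proposition~\ref{prop:eval}.
Both $a\circ a^b$ and $a\circ\mu$ restrict to $a$, so there is a unique invertible 2-arrow $\chi$ between them restricting to the identity.
The two sides of the associativity axiom restrict to $\chi$, and the two sides of the unit axiom restrict to identities.
Thus $S$ is a pseudoalgebra.

Given pseudoalgebras and a 1-arrow $F$ in $\QCRD$ between them, the unit axiom for a pseudomorphism prescribes the restriction of the cell $a'\circ F^b\cong F\circ a$.
This cell therefore exists and is unique.
The multiplication axiom, restricted along $\eta$, reduces to the unit axioms.
Finally, the condition for a 2-arrow $\theta$ to be an algebra 2-cell restricts to $\theta=\theta$.
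\end{proof}

\subsection{Projective and injective objects}

An object $G$ is \emph{strongly projective} if $\Hom(G,-)$ sends quotient arrows to bijections, and \emph{strongly injective} if $\Hom(-,G)$ sends comprehension arrows to bijections.
These notions characterize the doctrines of the form $R^q$ and $R^c$ \cite[Theorem 5.20 and Corollary 5.21]{DP}.
For $R^b$ we need one further condition, whose name we take from Joyal \cite{Joyal}.
A doctrine is \emph{soft} if, for every comprehension arrow $A\to A'$ and every quotient arrow $B'\to B$, the square
\[
\begin{array}{ccc}
\Hom(A',B')&\longrightarrow&\Hom(A',B)\\
\downarrow&&\downarrow\\
\Hom(A,B')&\longrightarrow&\Hom(A,B)
\end{array}
\]
is a pushout of sets.

\begin{theorem}\label{thm:whitman}
Let $S$ be in $\QCRD$, let $\GG$ be a full subcategory of its base, and let $R$ be the restriction of $S$ to $\GG$.
The extension $E:R^b\to S$ of the inclusion is an equivalence if and only if
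\begin{enumerate}
\item every object is obtained from one in $\GG$ by finitely many quotients and comprehensions,
\item every object of $\GG$ is strongly projective and strongly injective, and
\item $S$ is soft.
\end{enumerate}
\end{theorem}
\begin{proof}
We first check the conditions in $R^b$, for the chains of length zero.
The first is clear.
For the others it suffices to consider structural arrows, and these induce inclusions between subsets of a hom-set of $\GG$.
If $A$ has length zero, every staircase to $(0,m)$ passes through $(0,m-1)$.
This gives strong projectivity, and strong injectivity is dual.
If $A$ ends in $c$ and $B$ ends in $q$, then $\Hom(A,B)$ is the union of $\Hom(A^-,B)$ and $\Hom(A,B^-)$.
Their intersection is $\Hom(A^-,B^-)$ by Lemma~\ref{lem:stairs}(3), which gives softness.

Conversely, assume the three conditions.
By the construction in Proposition~\ref{prop:eval}, $E$ is an isomorphism on each poset of relations.
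Together with (1), this makes it essentially surjective.
We prove that $\Hom(A,B)\to\Hom(EA,EB)$ is bijective by induction on the sum of the lengths.
If $A$ ends in $q$, the two sets are identified with the subsets of $\Hom(A^-,B)$ and $\Hom(EA^-,EB)$ defined by corresponding conditions on kernels.
The case where $B$ ends in $c$ is dual.
In the remaining cases, we use fullness of $\GG$ if both lengths are zero, condition (2) if exactly one is zero, and condition (3) if neither is.
\end{proof}

\section{Preserving existing quotients and comprehensions}
\label{sect:relative}

The unit $R\to R^b$ adds new quotients and comprehensions even where $R$ already has them.
We now show that any of the existing ones can be retained.
In this section doctrines are small, relative to a fixed universe.
We begin with quotients alone.

\begin{lemma}\label{lem:onestep}
Let $\DD$ be a set of quotient arrows of $R$.
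There are a doctrine $R'$ with quotients and a fully faithful 1-arrow $J:R\to R'$, injective on objects, with the following properties.
\begin{enumerate}
\item $J$ sends the arrows of $\DD$ to quotient arrows, and all comprehension arrows of $R$ to comprehension arrows.
\item For every $S$ in $\QRD$, the functor $-\circ J:\QRD(R',S)\to\RD(R,S)$ is fully faithful. Its image consists exactly of the 1-arrows sending the arrows of $\DD$ to quotient arrows.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Presheaves.}
For an object $E=(Y,\sigma)$ of $R^q$, define a presheaf on $\CC$ by
\[M_E(X)=\{r\in R(X,Y)\mid r=r\sigma,\ \rid_X\le rr\cv,\ r\cv r\le\sigma\},\qquad r\cdot f=\Gamma_fr.\]
If $\rho$ is an equivalence relation on $X$ and $\rho\le rr\cv$, then $r\le\rho r\le rr\cv r\le r$, so $\rho r=r$.
It follows that, for $p:X\to W$ in $\DD$, the map $M_E(W)\to M_E(X)$ is a bijection onto $\{r\mid\ker_p\le rr\cv\}$, with inverse $r\mapsto\Gamma_p\cv r$.

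Call a map of presheaves $P\to M_E$, written $x\mapsto|x|$, \emph{closed} if it is right orthogonal to the maps $\CC(-,p)$ for $p$ in $\DD$.
By the previous paragraph, this means that every $x\in P(X)$ with $\ker_p\le|x||x|\cv$ equals $x'\cdot p$ for a unique $x'\in P(W)$.
A set of maps in a presheaf category generates an orthogonal factorization system whose right class consists of the maps right orthogonal to that set \cite{Bousfield}.
So we can factor $f\mapsto\Gamma_f\sigma$ as
\[\CC(-,Y)\longrightarrow P_E\longrightarrow M_E,\]
with the first map in the left class and the second closed.
Let $1_E\in P_E(Y)$ be the image of $\id_Y$.
When $\sigma=\rid_Y$ the original map is already closed, and we take $P_E=\CC(-,Y)$.

We shall use the following \emph{induction principle}.
Suppose a subpresheaf $P\subseteq P_E$ contains $1_E$, and contains $x'$ whenever it contains $x'\cdot p$ for some $p$ in $\DD$.
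Then $P=P_E$.
Indeed, $P\to M_E$ is closed, so orthogonality gives a map $P_E\to P$, and by uniqueness of diagonals this is a section of the inclusion.

\emph{The doctrine.}
The objects and relations of $R'$ are those of $R^q$.
An arrow $(X,\rho)\to E$ is an element $x\in P_E(X)$ with $\rho\le|x||x|\cv$, and its graph is $|x|$.
For an arrow $z:E\to E'$, orthogonality gives a unique map $z_*:P_E\to P_{E'}$ with $z_*(1_E)=z$ and $|z_*(x)|=|x||z|$.
Put $z\circ x=z_*(x)$.
Uniqueness gives $(1_E)_*=\id$ and $(z'\circ z)_*=z'_*\circ z_*$.
So $R'$ is a relational doctrine, with identity arrows $1_E$.

Put $JX=(X,\rid_X)$.
Then $J$ is fully faithful, $\Hom(JX,E)=P_E(X)$, and $x\circ Jf=x\cdot f$.
For equivalence relations $\rho\le\rho'$ on $X$, the element $1_{(X,\rho')}$ is an arrow $(X,\rho)\to(X,\rho')$ with graph $\rho'$.
Precomposition with it is the inclusion of the arrows $z$ with $\rho'\le|z||z|\cv$.
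Hence it is a quotient arrow, and $R'$ has quotients.

Closedness says precisely that $Jp$ is a quotient arrow for $p$ in $\DD$.
The arrows $(X,\rho)\to JY$ are the arrows $f:X\to Y$ with $\rho\le\ker_f$, and their image is $\Img_f$.
If such an $f$ factors as $k\circ g$ through a comprehension arrow $k$ of $R$, then $\ker_g=\ker_f$, so $g$ is an arrow out of $(X,\rho)$ too.
Thus $Jk$ is a comprehension arrow, and (1) holds.

\emph{Extending 1-arrows.}
Let $F:R\to S$ send the arrows of $\DD$ to quotient arrows.
For $E=(Y,\sigma)$ choose a quotient arrow $t_E:FY\to F'E$ for $F(\sigma)$, taking the identity if $\sigma=\rid_Y$.
Consider the presheaf
\[N_E(X)=\{(r,g)\mid r\in M_E(X),\ g:FX\to F'E,\ \Gamma_g=F(r)\Gamma_{t_E}\}.\]
Its projection to $M_E$ is closed.
Indeed, $\ker_g=F(rr\cv)$, so $\ker_p\le rr\cv$ implies that $g$ factors uniquely through $Fp$, and the factor has graph $F(\Gamma_p\cv r)\Gamma_{t_E}$.
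Since $(\sigma,t_E)\in N_E(Y)$, orthogonality gives a natural map $P_E\to N_E$, written $x\mapsto(|x|,x^F)$, with $1_E^F=t_E$.

For an arrow $x:D\to E$ with $D=(X,\rho)$, we have $F(\rho)\le\ker_{x^F}$.
Define $F'(x)$ by $F'(x)\circ t_D=x^F$.
On relations put $F'(\alpha)=\Gamma_{t_D}\cv F(\alpha)\Gamma_{t_E}$.
This preserves identities, composition, converse and graphs, and $F'(1_E)=\id$.
For $z:E\to E'$, the equation $F'(z)\circ x^F=(z_*(x))^F$ holds at $x=1_E$.
By the induction principle it holds for all $x$, because each $Fp$ is epic.
Cancelling $t_D$ shows that $F'$ preserves composition.

By construction $F'J=F$.
The image under $F'$ of the quotient arrow $(X,\rho)\to(X,\rho')$ is an arrow $h$ with $h\circ t_{(X,\rho)}=t_{(X,\rho')}$, so it is a quotient arrow.
Conversely, by (1), the restriction of any 1-arrow in $\QRD$ sends the arrows of $\DD$ to quotient arrows.

\emph{Extending 2-arrows.}
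Let $G,H:R'\to S$ be in $\QRD$ and let $\theta:GJ\Rightarrow HJ$.
By Lemma~\ref{lem:compatible}(2), there is a unique $\theta_E$ making $\theta$ natural at the quotient arrow $1_E:JY\to E$.
Every relation of $R'$ has the form $|1_D|\cv J(\alpha)|1_E|$, so it is compatible by Lemma~\ref{lem:compatible}(1).
Naturality at all arrows $JX\to E$ follows from the induction principle, since each $GJp$ is epic.
Naturality at an arrow $D\to E$ follows by precomposing with $1_D:JX\to D$, whose image under $G$ is epic.
\end{proof}

A \emph{marking} of $R$ is a set $\DD$ of quotient arrows together with a set $\KK$ of comprehension arrows.
A 1-arrow \emph{respects} the marking if it sends the former to quotient arrows and the latter to comprehension arrows.

\begin{theorem}\label{thm:relative}
For every marked relational doctrine $R$ there are a doctrine $R_\infty$ in $\QCRD$ and a fully faithful 1-arrow $J:R\to R_\infty$ respecting the marking, with the following property.
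For every $S$ in $\QCRD$, precomposition with $J$ is an equivalence from $\QCRD(R_\infty,S)$ to the full subcategory of $\RD(R,S)$ on the 1-arrows respecting the marking.
\end{theorem}
\begin{proof}
We build marked doctrines $(R_n,\DD_n,\KK_n)$, starting from $R$.
For even $n$, obtain $J_n:R_n\to R_{n+1}$ by applying Lemma~\ref{lem:onestep} to $\DD_n$.
Let $\DD_{n+1}$ consist of all quotient arrows of $R_{n+1}$, and let $\KK_{n+1}=J_n\KK_n$.
For odd $n$, proceed dually.
Each $J_n$ sends marked arrows to marked arrows.
By the lemma, restriction along $J_n$ is fully faithful and surjective on objects between the categories of 1-arrows into $S$ that respect the markings.

Let $R_\infty$ be the union of the full subdoctrines $R_n$.
A marked arrow keeps its universal property in every later $R_n$, hence in $R_\infty$.
Every equivalence relation or predicate of $R_\infty$ lies in some $R_n$, and has a marked quotient or comprehension arrow in $R_{n+2}$.
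So $R_\infty$ is in $\QCRD$, and a 1-arrow out of it is in $\QCRD$ exactly when all its restrictions respect the markings.
Both 1-arrows and 2-arrows out of $R_\infty$ are compatible families of their restrictions.
Extending them one stage at a time proves the statement.
\end{proof}

Marking all comprehension arrows, or all quotient arrows, gives a counterpart of \cite[Theorems 6.5 and 6.9]{DP} with neither modularity nor distributivity.

\begin{corollary}\label{cor:relative}
For small doctrines, the inclusions $\QCRD\to\CRD$ and $\QCRD\to\QRD$ have left biadjoints with fully faithful units.
The duality $\Omega$ exchanges them up to equivalence.
\end{corollary}

\section{Composing the two completions}
\label{sect:interaction}

We return to the doctrines $R^w$.
We determine first when they have both operations, and then when they are free.

\subsection{Supports}

\begin{definition}
A projection $e$ is \emph{supported} if, for every $e$-equivalence $\rho$ and every $\rho$-predicate $\phi$, there is a greatest $e$-predicate $\hat\phi\le\phi$, and moreover $\rho\hat\phi\rho=\phi$.
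We call $\hat\phi$ the \emph{support} of $\phi$.
A projection is \emph{cosupported} if it is supported in $R\op$.
We say that $R$ \emph{has supports} if every $\rid_X$ is supported.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $R$ be a relational doctrine and let $k\ge1$.
Then $R^{q^k}$ has comprehensions if and only if the following holds.
\begin{itemize}
\item[$(*)$] For every equivalence relation $\rho$ on an object $X$ and every $\rho$-predicate $\phi$, there is $m:Y\to X$ with $\rho\Img_m\rho=\phi$, through which every $f$ with $\Img_f\le\phi$ factors uniquely.
\end{itemize}
If $R$ has comprehensions, then $(*)$ holds if and only if $R$ has supports.
\end{theorem}
\begin{proof}
Kernels and images with a subscript refer to $R$ in this proof.
Let $A=(X;\rho_1,\dots,\rho_k)$ be an object of $R^{q^k}$, put $\rho=\rho_k$, and let $\phi$ be a $\rho$-predicate.
An arrow $f:(Z;\tau_1,\dots,\tau_k)\to A$ has graph $\tau_k\Gamma_f\rho=\Gamma_f\rho$, hence image $\rho\Img_f\rho$.
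This is below $\phi$ exactly when $\Img_f\le\phi$.

Assume $(*)$ and put $\sigma_i=\Gamma_m\rho_i\Gamma_m\cv$.
Then $m:(Y;\sigma_1,\dots,\sigma_k)\to A$ has kernel $\sigma_k$ and image $\phi$.
An arrow $f$ as above with image below $\phi$ factors uniquely in $\CC$ as $m\circ g$.
Since $\tau_i\le\Gamma_f\rho_i\Gamma_f\cv=\Gamma_g\sigma_i\Gamma_g\cv$, the factor $g$ is an arrow of $R^{q^k}$.
So $m$ is a comprehension arrow.

Conversely, let $m$ be a comprehension arrow for $\phi$ on $(X;\rho,\dots,\rho)$.
Its image is $\phi$, so $\rho\Img_m\rho=\phi$.
Every arrow of $\CC$ out of $Z$ is an arrow out of $(Z;\rid,\dots,\rid)$ into any chain of type $q^k$ over its codomain.
Testing the universal property of $m$ on these objects gives $(*)$.

Finally, if $R$ has comprehensions, its predicates are exactly the images of its arrows.
So the image of an arrow $m$ as in $(*)$ is the greatest predicate below $\phi$.
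Conversely, a comprehension arrow for the support of $\phi$ satisfies $(*)$.
\end{proof}

The theorem and its dual settle the words $q^k$ and $c^k$.
The next result covers all other nonempty words.

\begin{corollary}\label{cor:words}
Let $u$ be any word and let $k\ge1$.
The doctrine $R^{ucq^k}$ has quotients and comprehensions if and only if the last entry of every chain of type $uc$ is supported.
Dually, $R^{uqc^k}$ has both if and only if the last entry of every chain of type $uq$ is cosupported.
In particular, $(R^c)^q$ has both if and only if every predicate of $R$ is supported.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:criterion} to $R^{uc}$, which has comprehensions.
The identity on its object $A$ is supported exactly when $e_A$ is supported in $R$.
\end{proof}

The criterion also identifies the largest part of $\CRD$ on which $\Tq$ acts.
Let $\SRD$ consist of the doctrines in $\CRD$ with supports, the 1-arrows of $\CRD$ preserving supports, and all 2-arrows between them.

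\begin{corollary}\label{cor:lifting}
$\Tq$ restricts to a 2-monad on $\SRD$.
Every sub-2-category of $\CRD$ that $\Tq$ maps into $\CRD$ is contained in $\SRD$.
\end{corollary}
\begin{proof}
Let $R$ be in $\SRD$.
Consider equivalence relations $e\le\rho$ on $X$ and a $\rho$-predicate $\phi$, with support $\hat\phi$ in $R$.
The relation $e\hat\phi e$ is an $e$-predicate below $\phi$, and $\rho(e\hat\phi e)\rho=\phi$.
Any $e$-predicate $\psi\le\phi$ satisfies $\psi=e\hat\psi e\le e\hat\phi e$.
So $R^q$ has supports, given by $e\hat\phi e$.

By the proof of Theorem~\ref{thm:criterion}, the comprehension of $\phi$ in $R^{q^k}$ is given by the comprehension of $\hat\phi$ in $R$.
Hence, for $F$ in $\CRD$ between doctrines with supports, $\Tq F$ preserves comprehensions exactly when $F$ preserves supports.
In that case $\Tq F$ preserves supports too, by the formula above.
The same descriptions show that the unit $X\mapsto(X;\rid)$ and the multiplication $(X;\rho_1,\rho_2)\mapsto(X;\rho_2)$ preserve comprehensions and supports.
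Maximality follows from Theorem~\ref{thm:criterion} for objects, and from the equivalence just proved for 1-arrows.
\end{proof}

\begin{example}
In a modular doctrine every coreflexive relation is a predicate, and the modular law gives $\phi=\rho\land\phi\le(\rid\land\phi)\rho$ for every $\rho$-predicate $\phi$.
So $\rid\land\phi$ is a support.
In a distributive doctrine, if $\phi$ is a predicate and $\rho$ is a $\phi$-equivalence, then $\rho\lor\rid$ is the least equivalence relation above $\rho$, and $\phi(\rho\lor\rid)\phi=\rho$.
Thus Theorem~\ref{thm:criterion} and its dual contain \cite[Theorems 6.5 and 6.9]{DP}.
\end{example}

\begin{example}\label{ex:metric}
Consider metric relations, that is, matrices with entries in $[0,\infty]$, composed by $(\alpha\beta)(x,z)=\inf_y(\alpha(x,y)+\beta(y,z))$ and ordered by $\ge$.
Inequalities in this example are numerical.
Predicates correspond to subsets, and equivalence relations are pseudometrics.
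The greatest predicate below a $\rho$-predicate $\phi$ is the subset $\{z\mid\phi(z,z)=0\}$.

Over finite sets this doctrine is not modular, but it has supports.
Indeed, suppose $\phi(x,y)<\infty$.
As $\phi$ is idempotent, $\phi(x,y)$ is the $\phi$-weight of a path with $|X|+2$ edges, and some interior vertex $z$ of this path is repeated.
Therefore
\[\phi(x,y)\ge\phi(x,z)+\phi(z,z)+\phi(z,y)\ge\phi(x,y)+\phi(z,z).\]
So $\phi(z,z)=0$ and $\phi(x,y)\ge\rho(x,z)+\rho(z,y)$, which gives $\rho\hat\phi\rho=\phi$.

Over all sets it does not have supports.
Take $X=(0,1]$, $\rho(x,y)=|x-y|$ and $\phi(x,y)=x+y$.
Then $\phi$ is a $\rho$-predicate, but $\hat\phi$ is empty and $\rho\hat\phi\rho$ is constantly $\infty$.
\end{example}

\begin{remark}\label{rem:metric}
In \cite[Example 6.2]{DP}, the failure of comprehension in the quotient completion of metric relations is illustrated on three points.
By Example~\ref{ex:metric}, no finite space can show this failure.
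The relation given there is in fact not a predicate, since $\phi(c,c)=5$ while $(\phi\phi)(c,c)=6$.
The conclusion drawn there is correct, as the space $(0,1]$ shows.
\end{remark}

\begin{proposition}\label{prop:four}
Let $M$ be the four-element monoid of Example~\ref{ex:fence}.
There is no word $w$ such that $M^w$ has both quotients and comprehensions.
\end{proposition}
\begin{proof}
The only arrow of $M$ has kernel and image $0$.
So the equivalence relation $1$ has no quotient in $M$.
Condition $(*)$ fails for $\rho=1$ and $\phi=2$, and its dual fails for the predicate $0$ and the equivalence relation $1$.
This settles the empty word and the words $q^k$ and $c^k$.

The projection $0$ is not supported, since the only $0$-predicate is $0$, which is not below the $1$-predicate $2$.
The projection $1$ is not cosupported, since the only $1$-equivalence is $1$, which is not above the $2$-equivalence $3$.
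For every $u$ there are a chain of type $uc$ ending at $0$ and a chain of type $uq$ ending at $1$.
Corollary~\ref{cor:words} settles the remaining words.
\end{proof}

\subsection{Comparison with the bicompletion}

Even when a composite has both operations, it is rarely the free doctrine with them.
By Lemma~\ref{lem:stairs}(1), there is an inclusion $I:(R^c)^q\to R^b$.

\begin{theorem}\label{thm:collapse}
The 1-arrow $I$ is fully faithful, and the following are equivalent.
\begin{enumerate}
\item $I$ is an equivalence.
\item $R^b$ is equivalent to $S^q$ for some relational doctrine $S$.
\item There is no chain $(X;\phi,\rho,\psi)$ of type $cqc$ with $\phi\ne\rho$ and $\rho\ne\psi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f:(X;\phi,\rho)\to(Y;\phi',\rho')$ be an arrow of $R^b$ between chains of type $cq$.
A staircase for $f$ contains a point $(i,1)$, and $\phi$ is below each of $\rid$, $\phi$ and $\rho$.
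So $\phi\le_f\phi'$, and $f$ is an arrow of $(R^c)^q$.
Thus $I$ is fully faithful.

Clearly (1) implies (2).
Assume (2), and let $A=(X;\phi,\rho,\psi)$ violate (3).
In $S^q$ every object is a quotient of a strongly projective one, namely a chain $(Z;\rid)$ \cite[Corollary 5.21]{DP}.
So there is an isomorphism $g:A\to B$ in $R^b$, where $B$ ends in $q$ and $B^-$ is strongly projective.
If $g^l$ exists, then $g^{-1}\circ g^l$ shows that $\id_X$ is an arrow $A_2\to A$.
This gives $\rho\le\psi$, a contradiction.
Hence $g^r$ exists, and $A$ is a retract of $B^-$.

It follows that $s_A:A\to A_2$ lifts along the quotient arrow $A_1\to A_2$.
So $\id_X$ is an arrow $A\to A_1$.
Its staircase contains a point $(2,j)$ with $j\le1$, whence $\rho\le\rid$ or $\rho\le\phi$.
In both cases $\rho=\phi\rho\phi\le\phi$, again a contradiction.

Finally, assume (3).
We may delete a step with $e_i=e_{i-1}$ from a chain, or merge two consecutive steps with the same letter, without changing its isomorphism class.
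Indeed, when these steps are at the end of the chain, $\id_X$ has a staircase in both directions, and Lemma~\ref{lem:stairs}(1) carries the isomorphism along any later steps.
So every chain is isomorphic to one with alternating letters and distinct consecutive entries.
By (3), including the case $\phi=\rid$, the type of such a chain begins with neither $qc$ nor $cqc$.
It is therefore empty, $c$, $q$ or $cq$.
Inserting trivial steps turns it into $cq$, so $I$ is essentially surjective.
\end{proof}

Together with its dual, the theorem says that if any nonempty composite $R^w$ is equivalent to $R^b$, then one of $R^{cq}$ and $R^{qc}$ already is.

\begin{corollary}
For no nonempty word $w$ is $\Rel^w$ equivalent to $\Rel^b$.
\end{corollary}
\begin{proof}
On a two-element set, the chain formed by the diagonal, the total relation and the empty relation violates (3).
This excludes words ending in $q$.
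On $\{0,1,2\}$, the chain of type $qcq$ formed by the diagonal, the diagonal of $\{0,1\}$ and $\{0,1\}^2$ violates the dual of (3).
This excludes words ending in $c$.
\end{proof}

\begin{remark}\label{rem:top}
After \cite[Theorem 6.5]{DP}, the pseudoalgebras for $\Tq\circ\Tc$ on modular doctrines are described as the modular doctrines with both operations.
This description needs an additional compatibility condition, such as the stability of quotients assumed in \cite{Trotta}.
To see this, let $S$ be the doctrine of set-theoretic relations between topological spaces.
It is modular, and its quotients and comprehensions are the topological quotients and subspaces.

Let $X=\{x,y,y',z\}$ be the finite space with specialization order $x<y$ and $y'<z$.
Let $\rho$ identify $y$ with $y'$, and let $\psi$ be the diagonal of $\{x,z\}$.
In $(S^c)^q$, the arrow $\id_X:(X;\psi,\psi)\to(X;\rid,\rho)$ is a comprehension arrow.
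It is also the composite of a comprehension arrow into $(X;\rid,\rid)$ and a quotient arrow out of it.
A retraction $(S^c)^q\to S$ in $\QCRD$ would send it to the map from the discrete subspace $\{x,z\}$ to $X/\rho$.
This map is not an embedding, because $x<z$ in $X/\rho$.
So there is no such retraction, whereas $S^b\to S$ exists by Proposition~\ref{prop:eval}.
\end{remark}

\section{Concluding remarks}
\label{sect:conclu}

The duality of \cite{DP} exchanges two completions.
We have shown that they have a common extension which the duality fixes, and which exists for every relational doctrine.
The modularity and distributivity assumptions of \cite{DP} are instances of an exact condition on supports, and this condition governs only the shortcut of applying the two completions in succession.

Theorem~\ref{thm:whitman} has the same form as the characterizations of free bicomplete categories and of free categories with sums and products \cite{Joyal,CS}.
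For sums and products, deciding equality of arrows is a substantial problem \cite{CSa}.
Here Lemma~\ref{lem:key}(2) makes all staircases for an arrow equivalent, so equality in $R^b$ is simply equality in the base of $R$.
The relative completion of Section~\ref{sect:relative} is less explicit, since it is obtained by iterating a small object argument.
We do not know whether its arrows admit a similarly simple description.

\begin{thebibliography}{99}

\bibitem{Bousfield}
A.~K. Bousfield.
Constructions of factorization systems in categories.
\emph{J. Pure Appl. Algebra}, 9:207--220, 1977.

\bibitem{CSa}
J.~R.~B. Cockett and L.~Santocanale.
On the word problem for $\Sigma\Pi$-categories, and the properties of two-way communication.
arXiv:0904.1529, 2009.

\bibitem{CS}
J.~R.~B. Cockett and R.~A.~G. Seely.
Finite sum-product logic.
\emph{Theory Appl. Categ.}, 8:63--99, 2001.

\bibitem{DPquot}
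F.~Dagnino and F.~Pasquali.
The relational quotient completion.
arXiv:2412.11295, 2024.

\bibitem{DP}
F.~Dagnino and F.~Pasquali.
Quotients-comprehensions duality in relational doctrines.
arXiv:2608.15199, 2026.

\bibitem{FS}
P.~J. Freyd and A.~Scedrov.
\emph{Categories, Allegories}.
North-Holland, 1990.

\bibitem{Joyal}
A.~Joyal.
Free bicomplete categories.
\emph{C. R. Math. Rep. Acad. Sci. Canada}, 17:219--224, 1995.

\bibitem{Kelly}
G.~M. Kelly.
\emph{Basic Concepts of Enriched Category Theory}.
Cambridge University Press, 1982.

\bibitem{KL}
G.~M. Kelly and S.~Lack.
On property-like structures.
\emph{Theory Appl. Categ.}, 3:213--250, 1997.

\bibitem{Lawvere}
F.~W. Lawvere.
Equality in hyperdoctrines and comprehension schema as an adjoint functor.
In \emph{Applications of Categorical Algebra}, pages 1--14. American Mathematical Society, 1970.

\bibitem{MR1}
M.~E. Maietti and G.~Rosolini.
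Elementary quotient completion.
\emph{Theory Appl. Categ.}, 27:445--463, 2013.

\bibitem{MR2}
M.~E. Maietti and G.~Rosolini.
Quotient completion for the foundation of constructive mathematics.
\emph{Log. Univers.}, 7:371--402, 2013.

\bibitem{Selinger}
P.~Selinger.
Idempotents in dagger categories.
\emph{Electron. Notes Theor. Comput. Sci.}, 210:107--122, 2008.

\bibitem{Trotta}
D.~Trotta.
An algebraic approach to the completions of elementary doctrines.
arXiv:2108.03415, 2021.

\bibitem{Whitman}
P.~M. Whitman.
Free lattices.
\emph{Ann. of Math.}, 42:325--330, 1941.

\end{thebibliography}

\end{document}
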